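\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1:}}{\hfill\Qed\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\sc #1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\large A CLASSIFICATION OF QUARTIC HALF-ARC-TRANSITIVE\\[2pt] WEAK METACIRCULANTS}
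\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\hrule
\begin{abstract}
A {\em weak metacirculant} is a graph with a vertex-transitive metacyclic group of
automorphisms. Maru\v si\v c and \v Sparl divided the quartic half-arc-transitive weak
metacirculants into four classes, two of which have been classified. Here all four are
settled. It is shown that the vertex stabilizers always have order $2$, and that each such
graph which is not tightly attached is a normal Cayley graph, obtained by replacing $\ZZ_n$
with a finite ring in the usual description of the tightly attached graphs. The parameters
which give half-arc-transitive graphs are determined, as are all isomorphisms between these
graphs. The classification extends to all quartic half-arc-transitive graphs admitting a
vertex-transitive group with cyclic commutator subgroup.
\end{abstract}
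\hrule\medskip

\section{Introductory remarks and earlier work}
\label{sec:intro}

All groups and graphs below are finite, and graphs are simple and connected. Groups act on
the right, and $D_n$ is the dihedral group of order $n$. Standard facts about groups and
permutation groups may be found in \cite{DM96,Gor}.

A graph $X$ is {\em half-arc-transitive} if $\Aut X$ is transitive on the vertices and on the
edges of $X$, but not on its arcs. Such a graph has even valency \cite{Tut}, and every even
valency greater than $2$ occurs \cite{Bou}. If $X$ is quartic, then each of the two orbits of
$\Aut X$ on arcs is an orientation of $X$ with in- and outdegree $2$. The cycles whose
consecutive edges point in opposite directions are the {\em alternating cycles} of
Maru\v si\v c \cite{M98}. They have a common length, twice the {\em radius} of $X$, and two of
them which meet share a fixed number of vertices, the {\em attachment number}. When these two
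parameters agree, $X$ is {\em tightly attached}. The tightly attached half-arc-transitive
graphs were classified by Maru\v si\v c \cite{M98} for odd radius and by \v Sparl \cite{S08}
for even radius.

Extending a notion of Alspach and Parsons \cite{AP}, Maru\v si\v c and \v Sparl \cite{MS}
introduced {\em weak metacirculants}. These are the graphs admitting a vertex-transitive group
$\la\rho,\sigma\ra$ in which $\la\rho\ra$ is normal. They sorted the quartic
half-arc-transitive ones into Classes I--IV according to the quotient by $\la\rho\ra$, and
proved that Class~I is the class of tightly attached graphs \cite[Theorem~4.1]{MS}. For
Class~II they proved that $\la\rho,\sigma\ra$ is regular and that the vertex stabilizers have
order $2$, and they found necessary conditions on the parameters \cite[Theorem~5.1]{MS}.
\v Sparl then completed the classification of Class~II \cite{S09} and related it to Class~IV
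\cite{S10}. Later results restrict the girth or the order. Anton\v ci\v c and \v Sparl
\cite{AS} dealt with girth at most $4$, Li and Sim \cite{LS} with odd prime power orders, Song
\cite{Song} with odd orders, and Cui and Zhou \cite{CZ} with powers of $2$. To our knowledge
Classes III and IV have remained open in general; see the account in \cite{PW}.

The aim of this article is a classification with no restriction on class, girth or order
(Theorem~\ref{the:main}). We do not treat the four classes separately, and for most of the
argument we forget $\rho$ and retain only the fact that the commutator subgroup of
$\la\rho,\sigma\ra$ is cyclic. We use the description of vertex stabilizers due to
Maru\v si\v c and Nedela \cite{MN}, and normal quotients of oriented graphs as in \cite{AAMPS}.
The classification of finite simple groups enters through a theorem of Guralnick \cite{Gur}
and through the lists of primitive groups of six small degrees.

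Section~\ref{sec:def} introduces the graphs and states the classification.
Section~\ref{sec:stab} shows that the vertex stabilizers have order $2$ and that no other
graphs can occur (Theorem~\ref{the:stab}). Section~\ref{sec:hat} decides which of our graphs
are half-arc-transitive (Theorem~\ref{the:hat}). Section~\ref{sec:meta} decides when the
underlying group is metacyclic (Theorem~\ref{the:meta}) and completes the proof.
Section~\ref{sec:concl} contains closing remarks.

\section{Definitions and examples}
\label{sec:def}

By a {\em quadruple} we mean $\Q=(m,R;\theta,t)$, where $m\geq1$, where $R=\ZZ[\theta]$ is a
nonzero finite ring generated by $1$ and $\theta$, and where $t\in R$ satisfies
\begin{equation}\label{eq:quad}
\theta t=t\qquad\mbox{and}\qquad 2t+1+\theta+\cdots+\theta^{m-1}=0 .
\end{equation}
It follows that $\theta^m=1$. Two quadruples with the same $m$ are {\em isomorphic} if some
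ring isomorphism matches their parameters $\theta$ and $t$. We call $\Q$ {\em admissible} if
$m\geq3$ and the additive group $(\theta-1)R$ is cyclic.

Let $A$ be the additive group of $R$, and write $x$ for $1\in R$ regarded as an element of
$A$. Let $H(\Q)=A\la a\ra$ be the extension of $A$ by $\ZZ_m$ in which $j^a=\theta j$ for
$j\in A$ and $a^m=t$. Put $b=ax$. Then $b^m=t+1+\theta+\cdots+\theta^{m-1}=-t$, so $H(\Q)$ has
an automorphism $\tau$ which inverts $A$ and interchanges $a$ and $b$. Set
$G(\Q)=H(\Q)\rtimes\la\tau\ra$. Observe that $x=[a,\tau]$, that $G(\Q)'=A$ and that
$H(\Q)'=(\theta-1)R$.

\begin{example}\label{ex:X}\rm
For a quadruple $\Q$ with $m\geq3$ let $\X(\Q)$ be the graph with vertices $u_i^j$, where
$0\leq i<m$ and $j\in R$, and adjacencies
$$u_i^j\sim u_{i+1}^j,\ u_{i+1}^{j+\theta^i},\qquad\mbox{where } u_m^j \mbox{ stands for } u_0^{j+t}.$$
For $R=\ZZ_n$ this is the rule defining the graphs $\X_e$ of \cite{MS,S08}. Identifying $u_i^j$
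with $a^ij$ makes $\X(\Q)$ the quartic Cayley graph of $H(\Q)$ with edges $h\to ah$ and
$h\to bh$. The group $G(\Q)$ acts regularly on these oriented edges, and $\la\tau\ra$ is the
stabilizer of the vertex $1$. Thus $\X(\Q)$ is the coset graph of $G(\Q)$ on $\la\tau\ra$ given
by the double cosets $\la\tau\ra a^{\pm1}\la\tau\ra$. The two alternating cycles through $u_1^0$
meet its $A$-orbit in $\{u_1^j\mid j\in\ZZ\cdot1\}$ and $\{u_1^j\mid j\in\ZZ\theta\}$. So the graph
is tightly attached for this orientation precisely when $A$ is cyclic.
\end{example}

\begin{lemma}\label{le:dict}
Let a group $G$ be generated by an element $a$ and an involution $\tau$. Suppose that $A=G'$ is
nontrivial, abelian and inverted by $\tau$, and that $\tau\notin A\la a\ra$. Then there is a
quadruple $\Q$, unique up to isomorphism, with $(G,a,\tau)\cong(G(\Q),a,\tau)$.
\end{lemma}

\begin{proof}
Let $\theta$ be the automorphism of $A$ induced by $a$, and let $R=\ZZ[\theta]\leq\mathrm{End}\,A$.
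The group $A$ is the normal closure of $x=[a,\tau]$, so $j\mapsto jx$ identifies $R$ with $A$.
Take $m=|A\la a\ra:A|$ and $t=a^m$. The equalities $t^a=t$ and $t^\tau=(ax)^m$ give
(\ref{eq:quad}). Each of these choices is forced.
\end{proof}

In $G(\Q)$ we may replace $a$ by $a^{-1}$, and for $m$ even also by $a\tau$ or $a^{-1}\tau$,
without changing the coset graph. (For $m$ odd we have $\tau\in A\la a\tau\ra$.) Put
$t^*=t+\theta+\theta^3+\cdots+\theta^{m-1}$. Since $[a^{-1},\tau]=-\theta^{-1}$,
$[a\tau,\tau]=-1$ and $(a\tau)^m=(ab)^{m/2}=-t^*$, the elements $a$, $a^{-1}$, $a\tau$ and
$a^{-1}\tau$ give, respectively, the quadruples
$$(m,R;\theta,t),\quad (m,R;\theta^{-1},t),\quad (m,R;-\theta,t^*),\quad (m,R;-\theta^{-1},t^*).$$
We call these the {\em companions} of $\Q$, the last two being defined only for $m$ even. For
$R=\ZZ_n$ they appear in \cite[Proposition~3.9]{S08}. We say that $\Q$ is {\em reversible} if
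one of the following holds.
\begin{itemize}
\item[(R1)] Some automorphism of the ring $R$ maps $\theta$ to $\theta^{-1}$ and fixes $t$.
\item[(R2)] The integer $m$ is even, and some automorphism of $R$ maps $\theta$ to
$-\theta^{-1}$ and $t$ to $t^*$.
\end{itemize}
By Lemma~\ref{le:dict} these conditions say that an automorphism of $G(\Q)$ fixes $\tau$ and maps
$a$ to $a^{-1}$ or to $a^{-1}\tau$, respectively. In either case $\X(\Q)$ is arc-transitive. Note
that (R1) holds if and only if some automorphism of $H(\Q)$ inverts both $a$ and $b$.

\begin{lemma}\label{le:inv}
Let $(\theta-1)R$ be cyclic and put $w=\theta^2-1$. Suppose that $2w=0$, and that $w=0$ if
$|R/2R|\leq2$. Then $\theta\mapsto\theta^{-1}$ extends to an automorphism of $R$, and it maps
$\lambda+\mu\theta$ to $\lambda+\mu\theta+\mu w$ for all $\lambda,\mu\in\ZZ$.
\end{lemma}

\begin{proof}
We may assume that $w\neq0$. As $w$ is the only involution of $(\theta-1)R$, we have
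$\theta w=w$, $w^2=0$ and $\theta^{-1}=\theta+w$. Hence $f(\theta^{-1})=f(\theta)+f'(1)w$ for every
integer polynomial $f$. Now $R=\ZZ+\ZZ(\theta-1)$ and $|R/2R|=4$, so
$R/2R\cong\ZZ_2[\theta]/((\theta-1)^2)$. Thus $f(\theta)=0$ forces $f'(1)$ to be even, and the
map is well defined. It is surjective since $\theta$ has finite order.
\end{proof}

There is one further source of arc-transitivity. We call $\Q$ {\em exceptional} if it is
isomorphic to a companion of
$$(3,\ZZ_7;2,0)\qquad\mbox{or of}\qquad (6,\ZZ_7\times\ZZ_k;(3,1),(0,-3))\ \mbox{ for some }k\geq1.$$

\begin{example}\label{ex:E}\rm
Let $\Lambda$ be the Heawood graph. Its vertices are the Klein four-subgroups of $\PSL_2(7)$,
which form two conjugacy classes, coloured $0$ and $1$. Its edges are the $21$ Sylow
$2$-subgroups, and incidence is inclusion. The elements of $\PGL_2(7)\setminus\PSL_2(7)$
interchange the colours, and the normalizer $F\cong\ZZ_7\rtimes\ZZ_6$ of a Sylow $7$-subgroup in
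$\PGL_2(7)$ is regular on the arcs of $\Lambda$. For $k\geq1$ let $\E_k$ be the graph on
$E(\Lambda)\times\ZZ_{2k}$ in which $(f,i)\sim(f',i+1)$ whenever the distinct edges $f,f'$ share
a vertex of colour $i$ modulo $2$. It is quartic. It is also arc-transitive, as it admits
$\PSL_2(7)$ and the maps $(f,i)\mapsto(f,1-i)$ and $(f,i)\mapsto(f\pi,-i)$, where $\pi$
interchanges the colours.
\end{example}

\begin{lemma}\label{le:exc}
\begin{itemize}
\item[(i)] Let $\alpha,\beta\in F$ be noncommuting elements of orders $6$ and $2$. Let
$D_{4k}=\la\varrho,\iota\ra$, where $\varrho$ is a rotation of order $2k$ and $\iota$ is a
reflection. Then $a=(\alpha,\varrho)$ and $\tau=(\beta,\iota)$ generate a group with quadruple
$(6,\ZZ_7\times\ZZ_k;(q,1),(0,-3))$, where $q\in\{3,5\}$.
\item[(ii)] If $\Q$ is exceptional, then $\X(\Q)$ is arc-transitive.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $x=([\alpha,\beta],\varrho^{-2})$, and $x^{-1}x^a$ generates $\ZZ_7\times1$. So
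$A=\ZZ_7\times\la\varrho^2\ra$. The element $a$ acts on the first factor with order $6$ and
centralizes the second, and $a^6=(1,\varrho^6)$.

(ii) Let $y_0y_1y_2$ be a path in $\Lambda$ with $y_1$ of colour $0$, and let $f=y_0y_1$. Let
$\alpha,\beta\in F$ map $(y_0,y_1)$ to $(y_1,y_2)$ and to $(y_1,y_0)$, respectively. Since $\alpha$
interchanges the colours and is not an involution, it has order $6$. It does not commute with
$\beta$, or else $\beta$ would fix $f$ and $f\alpha$, and so $y_1$. Let $\varrho$ and $\iota$ act
on $\ZZ_{2k}$ as $i\mapsto i+1$ and $i\mapsto-i$. The group $\la a,\tau\ra$ of (i), of order $84k$,
then acts on $\E_k$. It contains $(a\tau)^2$ and hence $(\ZZ_7\rtimes\ZZ_3)\times1$, so it is
vertex-transitive, and the stabilizer of $(f,0)$ is $\la\tau\ra$. As $a$ maps $(f,0)$ to a
neighbour, the coset graph is $\E_k$. In the same way $F=\la\alpha\beta,\beta\ra$ shows that
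$\X(3,\ZZ_7;2,0)$ is the line graph of $\Lambda$, which is arc-transitive.
\end{proof}

Admissible quadruples are easily listed. Put $c=\theta-1$, let $n$ be its additive order, and
let $\kappa=|R/cR|$. There are integers $r,l$ with $\theta c=rc$ and $\kappa=lc$ in $R$, and then
$$R\cong\ZZ[c]/\bigl(nc,\ c^2-(r-1)c,\ \kappa-lc\bigr),\qquad \gcd(r,n)=1,\quad \kappa\equiv l(r-1)\pmod n.$$
Conversely, any such integers define a ring of order $\kappa n$. We write $t=u+u'c$ with
$u,u'\in\ZZ$, so that $u$ is determined modulo $\kappa$.

Let $R_p$ denote the $p$-primary direct factor of $R$. We say that $R$ has {\em rank two at $p$}
if the additive group of $R_p$ is not cyclic, that is, if $|R/pR|=p^2$. Consider the conditions
\begin{itemize}
\item[(M1)] if $R$ has rank two at an odd prime $p$, then $p$ does not divide $m$;
\item[(M2)] if $R$ has rank two at $2$, then $t\notin2R$, and $\theta^{m/e}=1$ in $R_p$ for all
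odd $p$, where $e$ is the largest power of $2$ dividing $\gcd(m,\kappa,u)$.
\end{itemize}
We can now state the classification.

\begin{theorem}\label{the:main}
A connected quartic graph $X$ is a half-arc-transitive weak metacirculant if and only if one of
the following holds:
\begin{itemize}
\item[(i)] $X$ is one of the tightly attached half-arc-transitive graphs listed in \cite{M98,S08};
\item[(ii)] $X\cong\X(\Q)$ for an admissible quadruple $\Q=(m,R;\theta,t)$ which satisfies
{\rm(M1)} and {\rm(M2)}, is neither reversible nor exceptional, and has $R$ not additively cyclic.
\end{itemize}
In both cases $(\Aut X)_v\cong\ZZ_2$ for all $v\in V(X)$. In case {\rm(ii)} the graph is not
tightly attached and $\Aut X=G(\Q)$. Two quadruples as in {\rm(ii)} give isomorphic graphs if and
only if one is isomorphic to a companion of the other.
\end{theorem}

\section{The vertex stabilizers}
\label{sec:stab}

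This section is devoted to the following result.

\begin{theorem}\label{the:stab}
Let $X$ be a connected quartic half-arc-transitive graph, and let $H\leq\Aut X$ be a
vertex-transitive group with cyclic commutator subgroup. Then $(\Aut X)_v\cong\ZZ_2$. Moreover,
either $H=\Aut X$ and $X$ is tightly attached, or there is an admissible quadruple $\Q$ such that
$X\cong\X(\Q)$, with $H$ corresponding to $H(\Q)$.
\end{theorem}

Here a {\em digraph} is connected, has no loops or repeated arcs, and has all in- and outdegrees
equal to $2$. Pairs of opposite arcs are allowed. Its alternating cycles are the components of
the graph obtained by splitting each vertex into a tail and a head. A digraph is strongly
connected. So if $N$ is normal in a vertex-transitive group of automorphisms and $N_v$ fixes both
out-neighbours of $v$, then $N_v=1$.

\begin{lemma}\label{le:tight}
Let $H$ be a vertex-transitive group of automorphisms of a digraph $D$, with $H'$ cyclic. Suppose
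that $H_v\neq1$, or that the out-neighbours of $v$ lie in one orbit of a cyclic normal subgroup of
$H$. Then $H$ has a cyclic normal subgroup $B$ whose orbits form a directed cycle, the arcs from
each orbit to the next forming a single alternating cycle. If $|B|\geq3$, then only the identity
of $\Aut D$ fixes an arc. If $|B|=2$, then the vertex stabilizers in $\Aut D$ generate an
elementary abelian $2$-group which fixes each orbit of $B$.
\end{lemma}

\begin{proof}
If $H_v\neq1$, the out-neighbours of $v$ are $vg$ and $vgh=vg[g,h]$ for some $g\in H$ and
$h\in H_v$. So in either case they have the form $v'$ and $v'y$, where $B=\la y\ra$ is normal in
$H$. All subgroups of $B$ are normal in $H$, so $B$ is semiregular. The out-neighbours of any
vertex differ by a generator of $B$, and the first claim follows. An automorphism fixing an arc
fixes its alternating cycle pointwise, and so fixes the tails of the next alternating cycle. If
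there are at least three of these, it fixes that cycle pointwise too, and so on. The case $|B|=2$
is clear.
\end{proof}

\begin{lemma}\label{le:swap}
Let $H=\la a,b\ra$ have a cyclic commutator subgroup and an automorphism $\tau$ interchanging $a$
and $b$. Then the normal closure $A$ of $x=a^{-1}b$ in $H$ is abelian and inverted by $\tau$.
\end{lemma}

\begin{proof}
As $\Aut H'$ is abelian, $a$ and $b=a^\tau$ act in the same way on $H'$. So $x$ centralizes $H'$,
and $A=\la x\ra H'$ is abelian. Since $\tau$ inverts $x$, and $a$ and $b$ act in the same way on
$A$, it inverts every conjugate of $x$.
\end{proof}

The next proposition contains the main work. It will be applied again in Section~\ref{sec:hat},
to a different orientation.

\begin{proposition}\label{pro:big}
Let $H=\la a,b\ra$ have a cyclic commutator subgroup, and let $A$ be the normal closure of
$x=a^{-1}b$. Let $D$ be the digraph on $H$ with arcs $h\to ah$ and $h\to bh$. Suppose that
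$H\leq G\leq\Aut D$ and $|G_v|\geq4$. Then one of the following holds:
\begin{itemize}
\item[(i)] some automorphism of $H$ inverts both $a$ and $b$;
\item[(ii)] $G$ has a normal subgroup $M\cong\PSL_2(7)$ with $G/M$ cyclic and $M_v=G_v\cong D_8$,
we have $A\cong\ZZ_7\rtimes\ZZ_3$, and the underlying graph of $D$ is some $\E_k$.
\end{itemize}
\end{proposition}

We fix notation for its proof. Let $v_i=a^i$ and $v=v_0$. Let $x_i=x^{a^i}$ and $c=x_0^{-1}x_1$.
Then $H'=\la c\ra$, and $A=\la x_0,x_1\ra=\la x,c\ra$ is metacyclic.

The following facts are standard \cite{MN}. For some $s$ the group $G$ is regular on the directed
walks of length $s$, so $|G_v|=2^s$ and $s\geq2$. Let $\tau_i$ be the unique nontrivial element
fixing $v_{i-s+1},\ldots,v_i$. It moves $v_{i-s}$ and $v_{i+1}$. We have $\tau_i^a=\tau_{i+1}$,
$$G_{v_0}=\la\tau_0,\ldots,\tau_{s-1}\ra,\qquad G_{v_0v_1}=\la\tau_1,\ldots,\tau_{s-1}\ra,$$
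and $\la\tau_i,\tau_{i+1}\ra$ is a Klein four-group. Let $C_i$ be the alternating cycle through the
arc $(v_i,v_{i+1})$. Its stabilizer in $H$ is $\la x_i\ra$, which acts on it faithfully by
rotations. Its stabilizer in $G$ is $\la G_{v_i},G_{v_{i+1}}\ra=\la x_i\ra G_{v_i}$.

Let $M$ be the normal closure of $G_v$ in $G$. The orbit $vA$ consists of the ends of those walks
from $v$ which have as many forward as backward steps (compare \cite{MP}). So $G$ permutes the
$A$-orbits, which form a directed cycle, and the kernel of this action is $AG_v$. Since $x\in M$,
\begin{equation}\label{eq:M}
M=\la\tau_i\mid i\in\ZZ\ra=AG_v,\quad\mbox{and }G/M\mbox{ is cyclic.}
\end{equation}

\begin{lemma}\label{le:normal}
\begin{itemize}
\item[(i)] If $N\trianglelefteq G$ and $N\not\leq H$, then $MN/N$ is a $2$-group and
$M\leq N\la G_{v_0},G_{v_1}\ra$.
\item[(ii)] If $G$ acts on an elementary abelian $p$-group of rank at most $2$, with $p$ odd, then
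each $\tau_i\tau_{i+2}$ acts trivially. In particular $M$ induces an abelian group.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If the out-neighbours of $v$ lie in one $N$-orbit, then the $N$-orbits form a directed cycle
and $M\leq NG_v$. Otherwise the kernel of $G$ on the $N$-orbits is semiregular and equals $N$. Then
$G/N$ acts faithfully on the quotient digraph, with vertex stabilizers of order $2^s\geq4$. As
$N\not\leq H$, the transitive group $HN/N$ is not regular. So Lemma~\ref{le:tight} applies to the
quotient with $|B|=2$, and both claims follow.

(ii) The images of the $\tau_i$ are conjugate, and consecutive ones commute. If one of them is a
scalar, all are equal. Otherwise each has eigenvalues $1$ and $-1$, so the image of $\tau_{i+1}$ is
$\pm$ that of $\tau_i$. Conjugation by $a$ shows that the sign does not depend on $i$.
\end{proof}

We use the following consequence of Guralnick's theorem \cite{Gur}; a similar fact is used in
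\cite{Song}.
\begin{itemize}
\item[(G)] If a nonabelian simple group $T$ has a solvable subgroup of index a power of $2$, then
$T\cong\PSL_2(p)$ for a Mersenne prime $p\geq7$, and the subgroup is the stabilizer
$\ZZ_p\rtimes\ZZ_{(p-1)/2}$ of a point of the projective line.
\end{itemize}

\begin{lemma}\label{le:nonsolv}
If $G$ is not solvable, then part {\rm(ii)} of Proposition~\ref{pro:big} holds.
\end{lemma}

\begin{proof}
By (\ref{eq:M}) and Lemma~\ref{le:normal}(i), a normal subgroup not contained in $H$ has a solvable
quotient. Hence the solvable radical $S$ of $G$ lies in $H$, and $G/S$ has a unique minimal normal
subgroup $T^j$, with $T$ nonabelian simple. The group $H/S$ meets each factor in a subgroup of
$2$-power index, so (G) applies. As $H'$ is cyclic, $j=1$. Thus $G/S\leq\PGL_2(p)$, and $H/S$ fixes
a point of the projective line. Therefore $G_v$, which embeds in $G/S$, is transitive on $p+1$
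points. Being generated by involutions, it is dihedral of order $2^s\geq p+1$.

If $s\geq4$, then $G_{v_0v_1}$ is nonabelian, and its centre equals both $Z(G_{v_0})$ and
$Z(G_{v_1})$. This centre is then normal in $G=\la G_v,a\ra$, which is impossible. So $s=3$ and
$p=7$. Now $\tau_1$ is central in $G_v\cong D_8$, so it is a commutator, and $M$ is perfect by
(\ref{eq:M}). The chief factors of $G$ in $M\cap S\leq A$ have rank at most $2$. By
Lemma~\ref{le:normal}(ii) and the solvability of $\mathrm{GL}_2(2)$, the group $M$ acts trivially on
them. Being perfect, it centralizes $M\cap S$. So $M$ is $\PSL_2(7)$ or $\SL_2(7)$, and the latter
does not contain $D_8$. Thus $M\cong\PSL_2(7)$ and $|A|=21$.

Mapping a vertex to its stabilizer identifies each $M$-orbit with $E(\Lambda)$. The edges $G_{v_0}$
and $G_{v_1}$ of $\Lambda$ are distinct and meet in the vertex $\la\tau_1,\tau_2\ra$. The edges
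$G_{v_1}$ and $G_{v_2}$ meet in $\la\tau_2,\tau_3\ra$, the other end of $G_{v_1}$. As $M$ is
transitive on the arcs between consecutive orbits, and the colours alternate from orbit to orbit,
the underlying graph of $D$ is some $\E_k$.
\end{proof}

\begin{lemma}\label{le:Anormal}
If $G$ is solvable, then $A\trianglelefteq G$.
\end{lemma}

\begin{proof}
Suppose first that $M$ is a $2$-group. If $\Phi(M)\not\leq H$, then Lemma~\ref{le:normal}(i) gives
$M=\la G_{v_0},G_{v_1}\ra$, so that $A=\la x\ra$. But then $\Phi(M)=1$ by Lemma~\ref{le:tight}, a
contradiction. So $\Phi(M)\leq A$, and $A$ is normal in $M$ and in $G=MH$.

Suppose now that $M$ is not a $2$-group, and let $O=O_2(M)$. Then $O\leq H$ by
Lemma~\ref{le:normal}(i). The Fitting subgroup $J/O$ of $M/O$ has odd order, while $|G:H|=2^s$, so
$J\leq H\cap M=A$. Hence the Sylow subgroups of the Frattini quotient of $J/O$ have rank at most
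$2$. By a theorem of Gasch\"utz, the centralizer in $M$ of this Frattini quotient is $J$. So
Lemma~\ref{le:normal}(ii) gives $|M:J|\leq4$. As $|M:A|=2^s\geq4$, we get $A=J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:big}]
By the last two lemmas we may assume that $A\trianglelefteq G$, and we prove (i). The stabilizer of
$C_i$ now normalizes $\la x_i\ra$. Considering its action on $C_i$ we see that
\begin{equation}\label{eq:act}
\tau_i\mbox{ and }\tau_{i+s}\mbox{ invert }x_i,\quad\mbox{while }
\tau_{i+1},\ldots,\tau_{i+s-1}\mbox{ centralize }x_i.
\end{equation}
If some $\tau_i$ centralizes $A$, then so does $M$, and so $A$ is an elementary abelian $2$-group.
This happens for $s\geq3$, since $\tau_2$ then centralizes $x_0$ and $x_1$. If $s=2$, then $x_0$ and
$\tau_2\tau_0$ induce the same rotation of $C_0$. So $x_0=\tau_2\tau_0\tau_1^\delta$ with
$\delta\in\{0,1\}$.

\step{Claim 1:} If $s=2$ and $\delta=1$, then $A$ is an elementary abelian $2$-group or $A\cong Q_8$.

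\smallskip
Since $x_1=\tau_3\tau_1\tau_2$, the element $\tau_3$ acts on $A/A'$ as $\tau_1\tau_2$ does, that is,
by inversion. It also centralizes $x_2$. So $x_i^2\in A'\leq\la c\ra$ for all $i$. Thus $x_0^2$ and
$x_1^2$ generate the same subgroup, and $\tau_2$ inverts one and centralizes the other. Hence
$x_0^2=x_1^2=\zeta$ with $\zeta^2=1$. If $\zeta=1$, then $\tau_1$ centralizes $A$. Otherwise
$c^{\tau_1}=c\zeta$, so $\la c\ra$ is normal in $G=\la a,\tau_1\ra$, and all the $\tau_i$ act on it
alike. Therefore $c^{x_0}=c\zeta$. But also $c^{x_0}=\zeta x_1x_0=c^{-1}$. So $c^2=\zeta$ and
$A\cong Q_8$.

\step{Claim 2:} If $A$ is an elementary abelian $2$-group or $A\cong Q_8$, then (i) holds.

\smallskip
Let $m=|H:A|$ and $t=a^m$. As $a$ normalizes $\la c\ra$, there is $\varepsilon=\pm1$ with
$x_{i+2}=x_i^\varepsilon$ for all $i$. So $A$ has an automorphism $\psi$ with
$x_i\mapsto x_{-1-i}^{-1}$ for all $i$. Indeed, in the abelian case conjugation by $a$ is one, and
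$\Aut Q_8$ is transitive on generating pairs. In the abelian case $t^\psi=t=t^{-1}$. In the
quaternion case $t$ is centralized by $a$, so it lies in $\la c\ra=\la x_{-1}x_0\ra$, which $\psi$
inverts. Thus $\psi$ extends to an automorphism of $H$ inverting $a$. It maps $b=ax_0$ to
$a^{-1}x_{-1}^{-1}=b^{-1}$.

\step{Claim 3:} If $s=2$ and $\delta=0$, then (i) holds.

\smallskip
Here $x_i=\tau_{i+2}\tau_i$, so modulo $A$ the element $a$ interchanges $\tau_0$ and $\tau_1$. Hence
$m=|H:A|$ is even, and $\tau=\tau_0\tau_1$ normalizes $H$. As $\tau$ fixes $v$ and moves $v_1$, it
interchanges $a$ and $b$. By Lemmas~\ref{le:swap} and~\ref{le:dict} we have $H=H(m,R;\theta,t)$ with
$x_i=\theta^i$, and we must prove (R1).

Let $\theta c=rc$ with $r\in\ZZ$, so that $\theta^2=(1+r)\theta-r$. By (\ref{eq:act}), $\tau_2$ fixes
$\theta$ and negates $1$ and $\theta^2$. This gives $2(1+r)=0$ in $R$. So $w=\theta^2-1=(1+r)c$
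satisfies $2w=0$. If $|R/2R|\leq2$, then $c\in2R$ and $w=0$. Write $t=\lambda+\mu\theta$. By
Lemma~\ref{le:inv} it suffices to show that $\mu$ is even when $w\neq0$.

So let $w\neq0$. Then $r$ is odd, and $1+r$ and $(1+r)\theta$ are distinct elements of order $2$.
Hence $4$ divides the additive order of $\theta$, and $w\notin\ZZ\theta$. Since
$\theta^{i+2}=\theta^i+w$ and $\theta^m=1$, we have $4\mid m$. Now
$t^{\tau_1}=a^m\tau_{m+1}\tau_1=t\,x_{m-1}\cdots x_3x_1$, and $\tau_1$ fixes $1$ and negates $\theta$.
So
$$-2\mu\theta=\theta+\theta^3+\cdots+\theta^{m-1}=\tfrac m2\,\theta+\tfrac m4\,w .$$
It follows that $m/4$ is even, and then that $4$ divides $2\mu+m/2$. Thus $\mu$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:stab}]
Let $D$ be one of the two orientations of $X$ preserved by $G=\Aut X$. Suppose that $H_v\neq1$, and
apply Lemma~\ref{le:tight}. By \cite[Proposition~3.2]{MS}, which says that $\rho$ has at least three
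orbits in a quartic half-arc-transitive weak metacirculant, $B$ has at least three orbits. So $X$ is
tightly attached. If $|B|=2$, then $X$ is the lexicographic product of a cycle with $2K_1$, which is
arc-transitive. So $|B|\geq3$, and hence $|G_v|=2$ and $H=G$.

Suppose that $H$ is regular. Then $D$ is as in Proposition~\ref{pro:big}. Both outcomes of that
proposition make $X$ arc-transitive, so $G_v=\la\tau\ra\cong\ZZ_2$. Thus $\tau$ normalizes $H$ and
interchanges $a$ and $b$. By Lemmas~\ref{le:swap} and~\ref{le:dict} we have $H=H(\Q)$ for a quadruple
$\Q$ with $(\theta-1)R=H'$ cyclic. Finally $m\geq3$, since $\theta^2=1$ would give (R1).
\end{proof}

\section{Half-arc-transitivity of the graphs $\X(\Q)$}
\label{sec:hat}

We now prove the following converse.

\begin{theorem}\label{the:hat}
Let $\Q$ be an admissible quadruple. Then $\X(\Q)$ is half-arc-transitive if and only if $\Q$ is
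neither reversible nor exceptional. In that case $\Aut\X(\Q)=G(\Q)$, and an admissible quadruple
$\Q'$ satisfies $\X(\Q')\cong\X(\Q)$ if and only if it is isomorphic to a companion of $\Q$.
\end{theorem}

We study a minimal overgroup of $G(\Q)$ through its primitive action on cosets. Overgroups of
half-arc-transitive groups are studied in general in \cite{LXZ}. In our case the point stabilizer is
metabelian, which leaves few possibilities.

\begin{lemma}\label{le:prim}
Let $\bar G$ be a primitive group of degree $d$ with metabelian point stabilizers.
\begin{itemize}
\item[(i)] If $d$ is a power of $2$ and $\bar G$ is not solvable, then $p=d-1\geq7$ is a prime and
$\PSL_2(p)\leq\bar G\leq\PGL_2(p)$, acting on the projective line.
\item[(ii)] If $d\in\{6,12,18,36,72,216\}$, then either $d\in\{6,12,18,72\}$ and
$\PSL_2(d-1)\leq\bar G\leq\PGL_2(d-1)$, acting on the projective line, or $d=36$ and the socle of
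$\bar G$ is $\PSL_2(8)$ or $\PSL_2(9)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $T^j$ is a minimal normal subgroup, where $T=\PSL_2(p)$ with $p\geq5$ prime, and that a
point stabilizer meets each factor in a group $\ZZ_p\rtimes\ZZ_{(p-1)/2}$. The stabilizer permutes
the factors transitively. If $j>1$, its commutator subgroup contains the group $\ZZ_p$ of the first
factor, and also an element $y^{-1}y^g$, where $y\neq1$ lies in a complement of this $\ZZ_p$ and $y^g$
lies in another factor. These do not commute. So $j=1$.

In (i) a minimal normal subgroup is nonabelian and has a solvable quotient, so (G) and the above
remark apply. For (ii) we use the lists of primitive groups of these degrees \cite{DM88,RD}. The
groups in them with solvable point stabilizers are among those named in (ii) and those with socle
$\PSL_2(5)^j$ in product action of degree $6^j$, $j\in\{2,3\}$. The latter are excluded by the
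remark.
\end{proof}

Until the proof of Theorem~\ref{the:hat} we assume that $\Q$ is admissible and not reversible. We
write $X=\X(\Q)$, $H=H(\Q)$, $G_0=G(\Q)$ and $v=1$, and let $D$ be the orientation of
Example~\ref{ex:X}. Note that $G_0$ is metabelian and supersolvable.

Since (R1) fails and $A$ is abelian, Proposition~\ref{pro:big} gives $\Aut D=G_0$. Suppose that an
automorphism of $X$ outside $G_0$ normalizes $G_0$. We may assume that it fixes $v$. It permutes the
two orbits of $G_0$ on arcs, so it reverses $D$. Therefore it centralizes $\tau$ and conjugates $a$
into $\la\tau\ra a^{-1}\la\tau\ra$. Multiplying it by $\tau$ if necessary, we obtain (R1) or (R2).
Hence $G_0$ is self-normalizing in $\Aut X$.

Assume that $\Aut X\neq G_0$, and choose $G\leq\Aut X$ in which $G_0$ is a maximal subgroup. Our goal
is to show that $\Q$ is exceptional. The group $G$ is arc-transitive, and $d=|G:G_0|=|G_v|/2\geq3$.
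The neighbours of $v$ can be paired in three ways:
$$\PP_1=\{\{a,b\},\{a^{-1},b^{-1}\}\},\quad \PP_2=\{\{a,a^{-1}\},\{b,b^{-1}\}\},\quad
\PP_3=\{\{a,b^{-1}\},\{a^{-1},b\}\}.$$
If $G_v$ preserves $\PP_i$, then $G$ preserves the pairing of the edges at all vertices obtained by
translating $\PP_i$ by $H$. For $i=1$ connectedness then shows that each element of $G$ preserves or
reverses $D$, so that $G_0\trianglelefteq G$. Hence $G_v$ does not preserve $\PP_1$.

Let $N$ be the core of $G_0$ in $G$, and use bars for images in $\bar G=G/N$, a primitive group of
degree $d$. The orbits of $\la\tau\ra$ on the neighbours of $v$ form $\PP_1$, so $N_v\neq\la\tau\ra$.
Thus $N_v=1$, and $G_v$ embeds in $\bar G$. Let $L$ be the last term of the derived series of $G$. If
$L\neq1$, then $G=LG_0$ by maximality.

\begin{lemma}\label{le:central}
Suppose that $\bar G$ has socle $T=\PSL_2(p)$, where $p\in\{5,7\}$, and that $d=p+1$. Then $L$
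centralizes $N$, and $L\cong\PSL_2(p)$ or $L\cong\SL_2(p)$.
\end{lemma}

\begin{proof}
We have $\bar A=\bar G_0'\cong\ZZ_p$. Take a $p$-element $g\in A$ with $\bar g\neq1$. As $A=G_0'$ is
abelian, $[N',g]=1$ and $[N,g,g]=1$. A chief factor of $G$ in $N/N'$ is a semisimple $T$-module on
which $(g-1)^2=0$. In characteristic other than $p$ this forces $g$ to act trivially. The same holds
in characteristic $p$, since $\bar g$ acts on each nontrivial irreducible $T$-module as a single
Jordan block of size at least $3$. The normal closure of $g$ has a solvable quotient, so it contains
$L$. Thus $L$ centralizes $N'$ and all these chief factors. Being perfect, $L$ centralizes $N$, and
it is a perfect central extension of $T$.
\end{proof}

\begin{lemma}\label{le:2group}
The stabilizer $G_v$ is a $2$-group.
\end{lemma}

\begin{proof}
Otherwise $G$ is $2$-arc-transitive. The relation $[a^{-1}b,ba^{-1}]=1$ gives a reduced closed walk of
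length $8$, so $X$ has girth at most $8$ and is not $7$-arc-transitive. By the list of stabilizers of
quartic $2$-arc-transitive graphs \cite{Pot}, the group $G_v$ is therefore $A_4$, or $S_4$, or a group
of order $36$, $72$ or $144$ containing $\ZZ_3\times A_4$, or a group of order $432$. We apply
Lemma~\ref{le:prim}(ii), which excludes $d=216$.

The cases $d\in\{18,36,72\}$ are impossible, because in none of $\PGL_2(17)$, $\PGL_2(71)$,
$\mathrm{P\Gamma L}_2(8)$ and $\mathrm{P\Gamma L}_2(9)$ does an element of order $3$ centralize a Klein
four-group. If $d=12$, then $\tau$ is a double transposition in $G_v\cong S_4$. So $\bar\tau$ is a
square and lies in $\bar G_0\cap\PSL_2(11)$, a group of odd order. This is again impossible.

So $d=6$ and $G_v\cong A_4$. As $G/L$ is supersolvable, $L$ contains the Klein four-subgroup of $G_v$,
and in particular $\tau$. Hence $L\cong\PSL_2(5)$ by Lemma~\ref{le:central}, and $L\cap N=1$. Since
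$L_v$ is transitive on the neighbours of $v$, the group $L$ has at most two orbits, and so $|G/L|$
divides $6$. Now $A\cap N$ embeds in $(G/L)'$, so it has odd order. It is both inverted and
centralized by $\tau$, so it is trivial. Thus $R=\ZZ_5$. If $\theta^2=1$, then (R1) holds. If
$\theta^2=-1$, then $4\mid m$ and $t=t^*=0$, and (R2) holds. This contradicts our assumption.
\end{proof}

As $|G_v|\geq8$, the group $G_v$ is not regular on the neighbours of $v$, so it induces $D_8$ on them.
It therefore preserves $\PP_2$ or $\PP_3$. In the first case each element of $G$ preserves or
interchanges the sets of {\em $a$-edges} $\{h,ah\}$ and {\em $b$-edges} $\{h,bh\}$. In the second case
each element preserves or reverses the orientation $D^*$ with arcs $h\to ah$ and $h\to b^{-1}h$. Let
$G^+$ be the subgroup of index $2$ which preserves the two edge sets, or $D^*$, respectively. Then
$G^+\cap G_0=H$. The group $E=G^+_v$ has order $d$, and it induces on the neighbours of $v$ the group
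$\ZZ_2\times\ZZ_2$ fixing both pairs.

\begin{lemma}\label{le:solv}
If $G_v$ preserves $\PP_2$, then $G$ is not solvable.
\end{lemma}

\begin{proof}
Suppose that it is. Then $\bar G=V\rtimes\bar G_0$, where $V=W/N$ is an elementary abelian $2$-group of
order $d$ on which $\bar G_0$ acts faithfully and irreducibly. In particular $O_2(\bar G_0)=1$ and
$O_2(\bar G)=V$. Put $W^+=W\cap G^+$ and $K=N\cap G^+=N\cap H$. Both are normal in $G$.

\step{Claim 1:} $W^+=K\rtimes E$, and $a^2,b^2\in K\leq A\la a^2\ra$, and $a,b\notin K$.

\smallskip
The abelian normal subgroup $\bar A$ of $\bar G_0$ has odd order, so $G/W$ has abelian Sylow
$2$-subgroups. Hence $G_v'\leq W^+$. The orbits of $G_v'$ on the neighbours of $v$ form $\PP_2$. So the
$a$-edges leaving a $W^+$-orbit all end in a single $W^+$-orbit, and likewise for the $b$-edges. It
follows that $E$ fixes all $W^+$-orbits, so the kernel of $G^+$ on them is $W^+E$. This kernel is normal
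in $G$ and its image in $\bar G$ is a $2$-group, so $E\leq W^+$. Comparing orders gives $W=NE$ and
$W^+=K\rtimes E$. The vertices $a$ and $a^{-1}$ lie in one $W^+$-orbit, so $a^2\in W^+\cap G_0=K$, and
similarly $b^2\in K$.

Thus $\bar G_0=\la\bar a,\bar\tau\ra$ is dihedral, and $\bar x$ has odd order at least $3$. So $H/K$ is
dihedral, with $a$ and $b$ mapping to reflections and $A$ to rotations. The claim follows.

\step{Claim 2:} $E$ acts trivially on $Y=K/K'$.

\smallskip
Take $g\in A$ of odd order with $\la\bar g\ra=\bar A$. By irreducibility $C_V(g)=1$. So $[V,g]=V$, and
$g$ fixes no hyperplane of $V$. The group $W^+/K$, which we identify with $V$, acts on $Y$. Moreover
$(g-1)^2=0$ on $Y$, because $[K,g]\leq A$. Hence $g$ centralizes the $2$-part of $Y$, and so does
$V=[V,g]$. If $Y_1$ is the odd part, then $[Y_1,V]$ is the direct sum of the centralizers in it of the
hyperplanes of $V$. For a nonzero $y$ in one summand, the elements $y$, $yg$ and $yg^2$ lie in three
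different summands, so $y(g-1)^2\neq0$. Therefore $[Y_1,V]=0$.

\step{Claim 3:} $m=4$, and $w=\theta^2-1$ satisfies $t\in\ZZ w$ and $2w=0$.

\smallskip
The cycle of $a$-edges through $v$ has stabilizer $\la a^2\ra$ in $K$. So each element of $E$
centralizes or inverts $a^2$, according as it fixes or reflects this cycle. The same applies to $b^2$.
Some $\eta\in E$ reflects the cycle, so Claim~2 gives $a^4\in K'$. By Claim~1 we have
$K'\leq wR=\ZZ w$. Hence $m=4$ and $t=a^4\in\ZZ w$.

As $a^4$ and $b^4$ are central in $H$, the group $E$ centralizes $z=[a^2,b^2]=-(1+\theta)w$. The
subgroup $\la z\ra$ of the cyclic group $K'$ is normal in $G$, so the normal closure of $E$ centralizes
$z$. This normal closure contains $a^2$, because $\eta\eta^a\in Ea^2$. Therefore
$(\theta^2-1)(1+\theta)w=0$. From $\theta^4=1$ we get $\theta^2w=-w$, and so $2(1+\theta)w=0$.
Multiplying by $\theta-1$ yields $4w=0$. Since $\theta$ acts on $\ZZ w$ as an automorphism, it follows
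that $\theta^2w=w$. Thus $2w=0$, as claimed.

\smallskip
Now $2t=0$, so (\ref{eq:quad}) reads $(1+\theta)(2+w)=0$, which gives $2(1+\theta)=0$. If
$|R/2R|\leq2$, then $\theta-1\in2R$ and so $w=0$. By Lemma~\ref{le:inv} the map
$\theta\mapsto\theta^{-1}$ extends to an automorphism of $R$. As $\theta^4=1$, it fixes $w$, and hence
$t$. So (R1) holds, a contradiction.
\end{proof}

\begin{lemma}\label{le:L}
We have $L\cong\PSL_2(7)$ and $L_v=E\cong D_8$.
\end{lemma}

\begin{proof}
If $G_v$ preserves $\PP_3$, apply Proposition~\ref{pro:big} to $G^+$ and $D^*$, that is, to the
generators $a$ and $b^{-1}$. Its first outcome is (R1), and its second is our claim.

Let $G_v$ preserve $\PP_2$. By Lemmas~\ref{le:solv} and~\ref{le:prim}(i) we have $\bar G\leq\PGL_2(p)$
and $|G_v|=2(p+1)$, so $G_v$ is dihedral. For a neighbour $v'$ of $v$, the subgroup $G_{vv'}$ has index
$4$ and is not normal in $G_v$, so it is dihedral of order $(p+1)/2$. If $p>7$, its centre equals both
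$Z(G_v)$ and $Z(G_{v'})$, and is normal in $G$. This is impossible. So $p=7$, $G_v\cong D_{16}$ and
$E\cong D_8$.

Let $Z(G_v)=E'=\la\zeta\ra$, which is the kernel of $G_v$ on the neighbours of $v$. Since $G^+=LH$, the
group $(G^+/L)'$ is cyclic, so $L\la\zeta\ra\trianglelefteq G$. Hence $L\la\zeta\ra\cap G_v=L_v\la\zeta\ra$
contains the central involution of $G_{v'}$. This involution lies in $G_{vv'}\leq E$ and differs from
$\zeta$, so its normal closure in $G_v$ is $E$. Therefore $E=L_v\la\zeta\ra$, and $E=L_v$ because
$\zeta\in\Phi(E)$. As $\SL_2(7)$ does not contain $D_8$, Lemma~\ref{le:central} completes the proof.
\end{proof}

\begin{lemma}\label{le:recog}
The quadruple $\Q$ is exceptional.
\end{lemma}

\begin{proof}
Let $\varphi:G\to\Aut L=\PGL_2(7)$ be given by conjugation. Together with the quotient map it embeds $G$
in $\PGL_2(7)\times G/L$. Since $|L:L\cap G_0|=d=8$, we have $L\cap G_0\cong\ZZ_7\rtimes\ZZ_3$. The
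involution $\tau$ inverts $(L\cap G_0)'\leq A$. So $\tau\varphi\notin\PSL_2(7)$, and we may take
$G_0\varphi=F$.

Let $g\in G$ interchange $v$ and $v'=va$. Then $G=\la G_v,g\ra$ and $g^2\in G_{vv'}\leq L$. The subgroup
$G_{vv'}$ has index $2$ in $E\cong D_8$ and is not normalized by $\tau$, so it is a Klein four-group. As
$g$ normalizes it, $g\varphi\in\PSL_2(7)$.

We have $G/L=\la\tau L,gL\ra$. If $g\in L$, then $G_0\cong F$ and $H\cong\ZZ_7\rtimes\ZZ_3$, so $\Q$ is a
companion of $(3,\ZZ_7;2,0)$. Otherwise $\tau L$ and $gL$ are involutions, and $\varphi$ shows that they
are not conjugate. So $G/L\cong D_{4k}$ for some $k\geq1$. This group is a quotient of $G_0$, so $m$ is
even. Since $a\in G_vg$, the coset $aL$ is $gL$ or $\tau gL$. Replacing $a$ by $\tau a=(a\tau)^\tau$ if
necessary, which replaces $\Q$ by a companion, we may assume that $aL=\tau gL$. Then $aL$ is a rotation
of order $2k$ and $a\varphi\notin\PSL_2(7)$. As $a\varphi$ and $\tau\varphi$ generate $F$, they do not
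commute and $a\varphi$ has order $6$. Now apply Lemma~\ref{le:exc}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:hat}]
We saw in Section~\ref{sec:def} that reversible and exceptional quadruples give arc-transitive graphs.
For every other admissible $\Q$, Lemma~\ref{le:recog} shows that $\Aut\X(\Q)=G(\Q)$, so $\X(\Q)$ is
half-arc-transitive.

Companions give isomorphic graphs. Conversely, an isomorphism $\X(\Q')\to\X(\Q)$ of half-arc-transitive
graphs may be chosen to match the vertices $1$. It induces an isomorphism $G(\Q')\to G(\Q)$ which takes
$\tau$ to $\tau$ and $a$ into $\la\tau\ra a^{\pm1}\la\tau\ra$. Up to conjugation by $\tau$, the image of
$a$ is $a^{\pm1}$ or $a^{\pm1}\tau$. By Lemma~\ref{le:dict}, $\Q'$ is isomorphic to a companion of $\Q$.
\end{proof}

\section{The metacyclic groups $H(\Q)$}
\label{sec:meta}

It remains to single out the metacyclic groups among those we have met.

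\begin{theorem}\label{the:meta}
For an admissible quadruple $\Q$, the group $H=H(\Q)$ is metacyclic if and only if {\rm(M1)} and
{\rm(M2)} hold.
\end{theorem}

\begin{proof}
We use the notation $c,\kappa,u,e$ of Section~\ref{sec:def}. Note that $H'=\la c\ra$, and that $H/H'$ is
the abelian group on $a,x$ with relations $x^\kappa=1$ and $a^m=x^u$.

Suppose for the moment that $R$ has rank two at $2$. Then $1$ and $c$ form a basis of $R/2R$, in which
$c^2=0$. So $\kappa$ is even and $R/2cR=\ZZ_\kappa\oplus\ZZ_2c$. Modulo $2R$ the equations
(\ref{eq:quad}) read $uc=0$ and $m+\binom m2c=0$. Hence $u$ is even, $4\mid m$ and $e\geq2$. In
$\tilde H=H/2cR$ the element $c$ is central of order $2$, and
\begin{equation}\label{eq:power}
(a^jx^i)^f=a^{jf}x^{if}c^{\,ij\binom f2}.
\end{equation}
If moreover $t\notin2R$, then $a^m=x^uc$ in $\tilde H$.

\step{Necessity.}
Let $H$ be metacyclic, so that all its sections are metacyclic. Suppose that $R$ has rank two at an odd
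prime $p$ dividing $m$. In the two-dimensional algebra $R/pR$ the element $\theta^{m/p}-1$ is nilpotent,
so its square is zero. There $1+\theta+\cdots+\theta^{m-1}$ is a multiple of $(\theta^{m/p}-1)^{p-1}=0$,
so $t\in pR$. Then $H/pR$ contains $(R/pR)\rtimes\la a^{m/p}\ra$, which has order $p^3$ and exponent $p$
and is not metacyclic. This proves (M1).

Let $R$ have rank two at $2$. If $t\in2R$, then $H/2R$ contains $(R/2R)\times\la a^{m/2}\ra\cong\ZZ_2^3$.
So $t\notin2R$. Let $\la\rho\ra$ be normal in $H$ with cyclic quotient, say $\rho\in a^jx^iH'$. Let $f$ be
the order of $\rho$ modulo $H'$, so that $\rho^f$ generates $H'$. As $H/H'$ maps onto $\ZZ_e\times\ZZ_e$
and $H/\la\rho\ra$ is cyclic, $e$ divides $f$. We have $jf=\lambda m$ for an integer $\lambda$. Since
$4\mid jf$, the number $j\binom f2$ is even. As $\rho^f=c$ in $\tilde H$, equation (\ref{eq:power}) shows
that $\lambda$ is odd. Hence the $2$-part of $j$ divides $m/e$.

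Now $\rho$ centralizes $c$, so $(\theta^j-1)c=0$, and therefore $(\theta^j-1)^2=0$. Thus $\theta^j$ has
$p$-power order in $R_p$. For odd $p$ the order of $\theta$ in $R_p$ therefore divides $m/e$. This proves
(M2).

\step{Sufficiency.}
Assume (M1) and (M2). Define $\rho_1\in R$ by its components in the rings $R_p$. The component is $1$ if
$R_p$ is cyclic, it is $c$ if $R$ has rank two at $p\neq2$, and it is $0$ if $R$ has rank two at $p=2$. If
$R_2$ is cyclic, put $\rho_2=1\in H$.

Otherwise, adding $\kappa$ to $u$ if necessary, we may assume that $m/e$ or $u/e$ is odd. Put
$\rho_0=a^{m/e}x^{-u/e}$. Then $\rho_0^e\in H'$. By (\ref{eq:power}) we have $\rho_0^e=c$ in $\tilde H$,
because $\frac me\binom e2$ is even. So the $2$-part $\rho_2$ of $\rho_0$ generates a group containing the
Sylow $2$-subgroup of $H'$. By (M2) it commutes with $\rho_1$, which has odd order.

In both cases $\la\rho_1,\rho_2\ra$ is a cyclic group containing $H'$, so it is normal with an abelian
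quotient. We check that the Sylow $p$-subgroups of this quotient are cyclic. If $R_p$ is cyclic, the Sylow
$p$-subgroup lies in the image of $\la a\ra$. If $R$ has rank two at $p\neq2$, it lies in the image of
$\la x\ra$ by (M1). If $R$ has rank two at $p=2$, it is cyclic because one of the exponents in
$\rho_0=a^{m/e}x^{-u/e}$ is odd. Thus $H$ is metacyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $X$ be half-arc-transitive with a vertex-transitive metacyclic group $H$. Then $H'$ is cyclic, so
$(\Aut X)_v\cong\ZZ_2$ by Theorem~\ref{the:stab}. If $X$ is not tightly attached, the same theorem gives
$X\cong\X(\Q)$ and $H\cong H(\Q)$ with $\Q$ admissible. The additive group of $R$ is not cyclic by
Example~\ref{ex:X}, and the other conditions in (ii) follow from Theorems~\ref{the:hat}
and~\ref{the:meta}.

Conversely, the graphs in (i) are weak metacirculants by \cite[Theorem~4.1]{MS}. Those in (ii) are
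half-arc-transitive weak metacirculants by Theorems~\ref{the:hat} and~\ref{the:meta}, and they are not
tightly attached by Example~\ref{ex:X}. The remaining assertions are part of Theorem~\ref{the:hat}.
\end{proof}

\section{Conclusions}
\label{sec:concl}

Theorems~\ref{the:stab} and~\ref{the:hat} do not use the metacyclic condition. So deleting (M1) and (M2)
from Theorem~\ref{the:main} gives the classification of all quartic half-arc-transitive graphs which admit
a vertex-transitive group with cyclic commutator subgroup.

The conditions are easy to test. Substituting $\theta^{-1}-1=-r^{-1}c$ in the presentation of $R$ shows
that (R1) is equivalent to
$$r^2-1\equiv l(r+1)\equiv u'(r+1)\equiv0\pmod n .$$
For $R=\ZZ_n$ reversibility reduces to $\theta^2=\pm1$, and the exceptional quadruples are those with
$m=3$ or with $7\nmid k$, in agreement with \cite{M98,S08}. The exceptional quadruples with $7\mid k$ give
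graphs outside that classification.

As an illustration, let $p$ be a prime and let $r$ have order $m\geq3$ in $\ZZ_p^*$. The quadruple
$(m,\ZZ_p\times\ZZ_p;(1,r),(-m/2,0))$ is admissible, satisfies (M1) and (M2), and is not reversible. Its
graph is therefore a half-arc-transitive weak metacirculant of order $mp^2$ and attachment number $1$,
unless $(m,p)=(6,7)$, in which case it is $\E_7$. For $(m,p,r)=(4,5,2)$ we obtain the Class~IV graph
$\mathcal{Z}(20,5;9,2)$ of \cite{MS}.

The class of a graph depends on the choice of $\rho$, and we have not worked out to which of Classes II,
III and IV each graph of Theorem~\ref{the:main}(ii) belongs. Since its automorphism group is now known,
this is a question about the cyclic subgroups of $G(\Q)$.

\end{document}
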